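\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Et}{\text{\'Et}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sq}{Sq}

\title{Homotopy Points of Arithmetic Spheres}
\author{Claude}
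\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the sphere
\[
X:\ a_0x_0^2+\cdots+a_nx_n^2=1
\]
over a field $K$ in which $2$ is invertible. Arad, Carmeli and Schlank identified its first mod $2$ \'etale obstruction with the symbol $[a_0]\cup\cdots\cup[a_n]$. We prove that this symbol is the \emph{only} \'etale homotopy obstruction when the $2$-adic cyclotomic character of $K$ has finite image. Over an arbitrary $K$, we compute the $2$-adic Euler class of $X$, and we show that all the obstructions vanish if $[a_1]\cup\cdots\cup[a_n]=0$. The cyclotomic hypothesis is optimal in every dimension $n\ge2$, and remains so if the symbol is replaced by the Euler class.
\end{abstract}

\tableofcontents

\section{Introduction}

Over a field $K$ of characteristic $\ne2$, the binary form $ax^2+by^2$ represents $1$ exactly when $[a]\cup[b]$ vanishes in Galois cohomology. In more variables, the top Hasse--Witt class
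\[
[a_0]\cup\cdots\cup[a_n]\in\HH^{n+1}(K,\FF),\qquad a_i\in K^\times,
\]
still obstructs rational points on the $n$-dimensional \emph{sphere}
\[
X:\ a_0x_0^2+\cdots+a_nx_n^2=1,
\]
but it no longer decides whether they exist.

Harpaz and Schlank \cite{HS}, and Barnea and Schlank \cite{BS}, attach to a variety a relative \'etale homotopy type, on which every rational point gives a Galois homotopy fixed point. We call a homotopy fixed point of this type, completed away from the characteristic, a \emph{homotopy point} of the variety. Homotopy points have been compared with rational points by P\'al \cite{Pal} and, for Brauer--Severi varieties, by J.~Schmidt \cite{Sch}. For a sphere, their existence is governed by a sequence of obstructions with coefficients in the homotopy groups of $S^n$. Arad, Carmeli and Schlank \cite{ACS} proved that the first of these reduces modulo $2$ to the symbol above. This gives a necessary condition for a homotopy point, and leaves open the first obstruction itself and all the later ones.

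Here we prove the converse of their theorem, and determine exactly over which ground fields it holds. Write $\chi\colon\Gamma_K\to\ZZ_2^\times$ for the cyclotomic character of the absolute Galois group. For $n\ge1$ put
\begin{equation}\label{eq:M}
m=\lfloor (n+1)/2\rfloor,\qquad M=\ZZ_2(m)\otimes\delta,
\end{equation}
where $\delta$ is the quadratic character of $(-1)^ma_0\cdots a_n$. The first $2$-adic obstruction is the \emph{Euler class} $e(X)\in\HH^{n+1}(K,M)$.

\begin{maintheorem}\label{thm:A}
Let $k$ be a field of characteristic $\ne2$ and let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] The group $\chi(\Gamma_k)$ is finite.
\item[(ii)] Over every extension of $k$, an $n$-dimensional sphere has a homotopy point if and only if $[a_0]\cup\cdots\cup[a_n]=0$.
\item[(iii)] Over every extension of $k$, an $n$-dimensional sphere has a homotopy point if and only if its Euler class vanishes.
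\end{enumerate}
\end{maintheorem}

Condition (i) holds for every field containing a separably closed or a real closed field, whatever its cohomological dimension. For $n\le1$ the symbol already detects rational points. Our second result has no hypothesis on the field.

\begin{maintheorem}\label{thm:B}
Let $K$ be any field of characteristic $\ne2$ and let $n\ge1$.
\begin{enumerate}
\item[(1)] We have $e(X)=\beta([a_1]\cup\cdots\cup[a_n])$, where $\beta$ is the connecting map of $0\to M\xrightarrow{2}M\to\FF\to0$.
\item[(2)] If $[a_1]\cup\cdots\cup[a_n]=0$, then $X$ has a homotopy point.
\end{enumerate}
\end{maintheorem}

It follows that over every field the symbol becomes a complete obstruction once one generic term is added to the equation (Corollary \ref{cor:generic}). The necessity of (i) in Theorem \ref{thm:A} is shown by a single equation.

\begin{maintheorem}\label{thm:C}
Suppose that $\chi(\Gamma_k)$ is infinite and $n\ge2$. Let $X$ be the sphere
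\[
(-1)^nt_1\cdots t_n\,x_0^2+t_1x_1^2+\cdots+t_nx_n^2=1 .
\]
\begin{enumerate}
\item[(1)] Over $k(t_1,\dots,t_n)$, the symbol of $X$ vanishes and $e(X)\ne0$.
\item[(2)] Over some extension $K$ of $k(t_1,\dots,t_n)$, we have $e(X_K)=0$, but $X_K$ has no homotopy point.
\end{enumerate}
\end{maintheorem}

The field in (2) is built by an infinite process. We do not know whether the Euler class is a complete obstruction over finitely generated fields.

\subsection{Topological Motivation and Outline of the Proofs}

\subsubsection{Sections of a Join}
For real line bundles $L_i$, the sphere bundle $S(L_0\oplus\cdots\oplus L_n)$ is the fibrewise join of the double covers $S(L_i)$. Suppose that a sphere bundle $S(V)$ acquires a section over a double cover $S(L)$. Such a section is a map $S(L)\to S(V)$, and joining with another double cover gives
\[
S(L\oplus L')\longrightarrow S(V\oplus L').
\]
So a section of a circle bundle yields a section of $S(V\oplus L')$, with no need to examine a Postnikov tower.

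Over a field, the theory of Pfister forms shows that a vanishing symbol always provides such a double cover. The circle bundle is then a conic with a rational point. Induction on $n$ produces a homotopy point, provided that arithmetic spheres are joins.

\subsubsection{The Cyclotomic Character}
As in the theorem of Sebastiani and Thom \cite{ST}, a join decomposition comes from a path between the points $(1,0)$ and $(0,1)$ of the circle $u^2+v^2=1$. A Galois invariant path exists when $\chi$ has finite image. For a general field we show that the choice of path stops mattering after one more variable is added. We then descend using the model $\RR P^\infty\vee S^1$ for $\Spec\ZZ[1/2]$, due to Dwyer and Friedlander \cite{DF}.

The counterexamples come from a mismatch of twists. A symbol of length $n$ lifts naturally to $\ZZ_2(n)$, whereas the Euler class asks for a lift to $M$, and $m<n$ for $n\ge2$. For Theorem \ref{thm:C}(2) we construct a field over which lifts exist, but all of them violate a relation imposed by $\Sq^2$.

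\subsection{Organization of the Paper}
Section \ref{sec:type} sets up the $2$-adic homotopy type and the descent criterion. Section \ref{sec:join} treats joins of sphere bundles. Theorem \ref{thm:B} and the positive part of Theorem \ref{thm:A} are proved in Section \ref{sec:obs}. Section \ref{sec:sharp} proves Theorem \ref{thm:C} and completes the proof of Theorem \ref{thm:A}.

\section{The 2-adic \'Etale Homotopy Type}\label{sec:type}

All schemes are quasi-compact and quasi-separated over $\ZZ[1/2]$. Cohomology with $2$-adic coefficients is continuous cohomology. A separable closure of a field $k$ is denoted by $k^s$.

\subsection{2-Profinite Spaces}

A space is \emph{$2$-finite} if it is truncated, has finitely many components, and its homotopy groups are finite $2$-groups. Let $\cP$ be the $\infty$-category of pro-objects in $2$-finite spaces. For $Z\in\cP$, write $|Z|=\Map(*,Z)$ for its underlying space and $C^*(Z)$ for its $\FF$-cochains. If $Y$ is a space or a scheme, $\wh Y\in\cP$ is the completion of $Y$ or of its \'etale homotopy type. For a ring $A$ we abbreviate $\wh{\Spec A}$ to $\wh A$. We use the following standard facts; see \cite{AM}, \cite{Dw} and \cite[\S\S2--3]{Lu}.

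\begin{itemize}
\item[(P1)] The functors $C^*$ and $|-|$ both detect equivalences. The homotopy groups and the set of components of $|Z|$ are the inverse limits of those of the terms of $Z$. In particular, a map over a connected base is an equivalence if it is so on one fibre.
\item[(P2)] (Eilenberg--Moore.) $C^*(Z\times_BZ')\simeq C^*(Z)\otimes_{C^*(B)}C^*(Z')$.
\item[(P3)] Completion of spaces is left adjoint to $|-|$, and $\pi_j|\wh S^n|=\pi_j(S^n)\otimes\ZZ_2$ for $n,j\ge1$.
\item[(P4)] A scheme $Y$ and its completion $\wh Y$ have the same cohomology with coefficients in any local system of finite abelian $2$-groups whose monodromy is a $2$-group. For a complex variety, $\wh Y\simeq\wh{Y(\CC)}$.
\end{itemize}

By (P1), (P2) and exactness of the tensor product, base change in $\cP$ preserves finite colimits. Hence it preserves the \emph{fibrewise join}
\[
Z*Z'=Z\sqcup_{Z\times_BZ'}Z'
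\]
of two objects over $B$.

\subsection{Base Change}

For a diagonal form $q=\langle a_0,\dots,a_n\rangle$ whose coefficients are units on a scheme $S$, let $X_q\to S$ be the sphere bundle $q=1$. We also use the curves
\[
C=X_{\langle1,1\rangle},\qquad U=\{(c,d)\in\Gm^2: c+d=1\}
\]
over $\ZZ[1/2]$. General base change theorems for \'etale homotopy types can be found in \cite{HHW2}. We need only an elementary case.

\begin{lemma}\label{lem:bc}
Let $p\colon Y\to S$ be a sphere bundle $X_q\to S$, or one of the projections $\Gm^r\times S\to S$ and $U\times S\to S$. For every $S'\to S$,
\[
\wh{Y\times_SS'}\simeq\wh Y\times_{\wh S}\wh{S'} .
\]
\end{lemma}

\begin{proof}
The complex $Rp_*\FF$ commutes with base change and is a finite iterated extension of shifts of the constant sheaf $\FF$. For $\Gm^r$ and $U$ this follows from Kummer theory, and for a double cover it is clear. For $n\ge1$, the scheme $X_q$ is the complement of a smooth divisor in a smooth projective quadric over $S$. So $Rp_*\FF$ commutes with base change and has locally constant cohomology sheaves. These have rank one, in degrees $0$ and $n$ \cite[Exp.~XII]{SGA7}, and are therefore constant.

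For any complex $\mathcal F$ built in this way from $\FF$, d\'evissage gives
\[
R\Gamma(S,\mathcal F)\otimes_{R\Gamma(S,\FF)}R\Gamma(S',\FF)\simeq R\Gamma(S',\mathcal F|_{S'}).
\]
Now apply (P1) and (P2).
\end{proof}

We write $Q(q)$ or $Q(a_0,\dots,a_n)$ for the object $\wh X_q$ over $\wh S$, and also for its pullback along any map to $\wh S$.

\subsection{Homotopy Points}

Let $X$ be a sphere over $K$ and let $\Et(X/K)$ be its relative homotopy type \cite[\S2]{ACS}. For a set $\mathbb L$ of primes invertible in $K$, let $\Et(X/K)_{\mathbb L}$ be its fibrewise $\mathbb L$-completion. This is a pro-sheaf on $\Spec K$, which amounts to the $\mathbb L$-completed homotopy type of $X_{K^s}$ with its continuous Galois action. Its global sections are the homotopy fixed points, and equivalences between such objects are detected on stalks; compare \cite{HS,HHW1}.

\begin{definition}
A \emph{homotopy point} of $X$ is a global section of $\Et(X/K)_{\mathbb L}$, where $\mathbb L$ consists of all primes invertible in $K$.
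\end{definition}

In characteristic zero this completion does not change the Postnikov truncations, because $X$ is smooth \cite[Theorem 11.1]{AM}. A homotopy point is then a compatible choice of sections of all the Postnikov stages, so that every obstruction class of \cite[\S3]{ACS} vanishes.

\begin{proposition}\label{prop:two}
A sphere $X$ has a homotopy point if and only if $\wh X\to\wh K$ has a section.
\end{proposition}

\begin{proof}
For $n=0$ both conditions say that $a_0$ is a square. Let $n\ge1$. Away from the characteristic, $X_{K^s}$ has the completed homotopy type of $S^n$, by comparison with $\CC$ and specialization \cite[Exp.~XIII]{SGA1}. Thus $\Et(X/K)_{\mathbb L}$ is the product of the $\Et(X/K)_\ell$ for $\ell\in\mathbb L$.

For odd $\ell$ the factor has a section. Indeed, $X$ contains the conic $X_{\langle a_0,a_1\rangle}$, whose $\ell$-completion is a gerbe banded by a twist of $\ZZ_\ell$. The class of this gerbe dies over $K(\sqrt{a_0})$, so it is killed by $2$ and hence is zero.

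For $\ell=2$, write $\wh X\to\wh K$ as a cofiltered limit of maps of $2$-finite spaces. Pulling these back to $\Spec K$ gives a pro-sheaf with $2$-finite stalks, whose global sections are the sections of $\wh X\to\wh K$. It receives a map from $\Et(X/K)_2$, which is an equivalence on stalks by Lemma \ref{lem:bc}.
\end{proof}

\subsection{A Descent Criterion}

Put
\[
R=\ZZ[1/2]\bigl[\cos(2\pi/2^j):j\ge1\bigr]\subset\RR .
\]
This ring also contains the numbers $\sin(2\pi/2^j)$. If $\chi(\Gamma_K)$ is finite, it lies in $\{\pm1\}$. Then $K$ contains $\zeta+\zeta^{-1}$ for every $2$-power root of unity $\zeta$, and so $K$ is an $R$-algebra.

Let $\cB=\wh{\ZZ[1/2]}$, pointed by the composite $*=\wh\CC\to\wh\RR\to\wh R\to\cB$. For an object $Z$ over $\cB$, set
\[
Z^+=Z\times_\cB\wh R,\qquad Z^\circ=Z\times_\cB * .
\]
Fix a loop $\gamma$ in $|\cB|$ which acts nontrivially on $\sqrt2$. The theorem of Dwyer and Friedlander \cite{DF} says that
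\begin{equation}\label{eq:DF}
\wh\RR\vee\wh S^1\xrightarrow{\ \sim\ }\cB,
\end{equation}
where the circle maps by $\gamma$. In view of (P1), this expresses two facts: $\HH^1(\ZZ[1/2],\FF)$ has basis $[-1],[2]$, and restriction to $\RR$ is bijective in degrees $\ge2$.

Let $B$ be an object over $\cB$ and let $Z,Z'$ be objects over $B$. The functor
\[
W\longmapsto\Map_B(Z\times_\cB W,Z'),\qquad W\in\cP_{/\cB},
\]
sends finite colimits to limits. The loop $\gamma$ is an automorphism of the object $*$ of $\cP_{/\cB}$, so it acts on $\Map_{B^\circ}(Z^\circ,Z'^\circ)$. This action respects composition, joins and base change. It fixes the homotopy class of any map defined over $B$.

\begin{lemma}\label{lem:descent}
Suppose that $Z^+\to B^+$ has a section $\sigma$ whose restriction $\sigma^\circ$ to $B^\circ$ satisfies $\gamma\sigma^\circ\simeq\sigma^\circ$. Then $Z\to B$ has a section.
\end{lemma}

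\begin{proof}
Put $\mathcal G(W)=\Map_B(B\times_\cB W,Z)$. By \eqref{eq:DF}, the space of sections of $Z$ is
\[
\mathcal G(\cB)\simeq\mathcal G(\wh\RR)\times_{\mathcal G(*)}\mathcal G(\wh S^1).
\]
A point of $\mathcal G(\wh S^1)$ is a point of $\mathcal G(*)$ together with a path to its translate by $\gamma$. Take the restriction of $\sigma$ to $\wh\RR$ and a path from $\sigma^\circ$ to $\gamma\sigma^\circ$.
\end{proof}

\section{Joins of Sphere Bundles}\label{sec:join}

\subsection{The Join Map}

Let $P_0=(1,0)$ and $P_1=(0,1)$, regarded as sections of $\wh C\to\cB$.

\begin{lemma}\label{lem:path}
There is a path $\omega$ from $P_0$ to $P_1$ in the space of sections of $\wh C^+\to\wh R$, whose restriction to $\wh C^\circ=\wh{C(\CC)}$ is the quarter circle.
\end{lemma}

\begin{proof}
View $C$ as the torus of rotations, with identity $P_0$. Its $2^j$-torsion is constant over $R$, generated by the rotation through $2\pi/2^j$. The coverings $[2^j]\colon C_R\to C_R$ therefore define a map $\wh C^+\to\wh R\times B\ZZ_2$. It is an equivalence on the complex fibre, hence an equivalence. Under it, a point of $C(R)$ corresponds to the torsor of its compatible $2$-power roots. The torsor of $P_0$ is trivialized by $P_0$. The torsor of $P_1$ is trivialized by the rotations through $\pi/2^{j+1}$, which are the endpoints of the lifts of the quarter circle.
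\end{proof}

For diagonal forms $q,q'$ over $S$, consider the morphism
\[
X_q\times_SX_{q'}\times C\longrightarrow X_{q\perp q'},\qquad (x,y,(u,v))\longmapsto(ux,vy).
\]
At $P_0$ it factors through $X_q$, and at $P_1$ through $X_{q'}$. By Lemma \ref{lem:bc}, the path $\omega$ thus defines a map over $\wh S^+$,
\[
\Phi_\omega\colon Q(q)*Q(q')\longrightarrow Q(q\perp q').
\]
It restricts to the coordinate inclusions at the two ends of the join, and it is natural for coordinate inclusions in $q$ and $q'$.

In the same way, any path $\omega'$ from $P_0$ to $P_1$ in $|\wh C^\circ|$ defines a map $\Phi_{\omega'}$ over $\wh S^\circ$. The path is the only ingredient not defined over $\wh S$, so over $\wh S^\circ$ we have
\begin{equation}\label{eq:gamma}
\gamma\Phi_\omega\simeq\Phi_{\gamma\omega}.
\end{equation}

\begin{proposition}\label{prop:join}
The map $\Phi_\omega$ is an equivalence over $\wh S^+$.
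\end{proposition}

\begin{proof}
By base change we may take $S$ to be the torus parametrizing the coefficients of $q$ and $q'$. Then $\wh S^+=\wh{S_R}$ is connected, so it suffices to check the fibre at the complex point where all the coefficients are $1$. There each complex sphere retracts onto its real points, and $\Phi_\omega$ is the completion of the homeomorphism
\[
S^i*S^j\to S^{i+j+1},\qquad (x,y,\theta)\mapsto(x\cos\theta,\,y\sin\theta),\quad 0\le\theta\le\pi/2 .\qedhere
\]
\end{proof}

\subsection{Changing the Path}

Fix a field $K$, a point $(c,d)\in U(K)$ and an element $b\in K^\times$. For every diagonal form $q$ over $K$, write
\[
\iota\colon Q(q)\to Q(q\perp\langle b\rangle)
\]
for the inclusion. The next lemma is what allows us to work over arbitrary fields.

\begin{lemma}\label{lem:change}
Let $q'$ be a diagonal form over $K$ and let $g\colon Q(d)\to Q(q')$ be a map over $\wh K^\circ$. Let $\xi$ be a section of $Q(d)*Q(c)$ over $\wh K^\circ$ which is pulled back from $\wh U^\circ$. For any path $\omega'$ from $P_0$ to $P_1$ in $|\wh C^\circ|$,
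\[
\iota\,\Phi_{\omega}\,(g*1)\,\xi\ \simeq\ \iota\,\Phi_{\omega'}\,(g*1)\,\xi
\]
as sections of $Q(q'\perp\langle c,b\rangle)$ over $\wh K^\circ$.
\end{lemma}

\begin{proof}
\emph{Step 1: lifting $\xi$.} Let $N\to\wh U^\circ$ be the homotopy fibre over $1$ of the map $c\colon\wh U^\circ\to(\wh{\Gm})^\circ=\wh S^1$. The solution $x=1$ of $cx^2=1$ at $c=1$ defines a map $\nu\colon N\to Q(c)$. On a fibre over $\wh U^\circ$, this is the surjection of profinite sets $\ZZ_2\to\ZZ/2$, which has a section. Consequently
\[
1*\nu\colon Q(d)*N\longrightarrow Q(d)*Q(c)
\]
is, on each fibre, a map of connected objects with a section. Its homotopy fibres are therefore connected. Since $U(\CC)$ is homotopy equivalent to a graph, (P3) shows that $\xi$ lifts to $Q(d)*N$.

Pull $N$ back to $\wh K^\circ$. It now suffices to show that the two maps
\begin{equation}\label{eq:twomaps}
\iota\Phi_\omega(1*\nu),\ \iota\Phi_{\omega'}(1*\nu)\colon\ Q(q')*N\longrightarrow Q(q'\perp\langle c,b\rangle)
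\end{equation}
are homotopic over $\wh K^\circ$.

\emph{Step 2: a space of maps containing both.} Regard $c,b$ as coordinates on $T=\wh S^1\times\wh S^1$, and consider $Q(1,c,b)$ over $T$. Let $\mathcal Y$ be its space of sections over $T$, and $\mathcal Y_1$ its space of sections over the circle $c=1$. We have points $s_0=(1,0,0)\in\mathcal Y$ and $s_1=(0,1,0)\in\mathcal Y_1$. Consider the morphism
\[
\mu\colon X_{q'}\times X_{\langle1,c,b\rangle}\to X_{q'\perp\langle c,b\rangle},\qquad (x,(u,v,w))\mapsto(ux,v,w).
\]
Note that $\mu(x,s_1)$ is independent of $x$, and that $N$ is the pullback of the circle $c=1$ along $\wh K^\circ\to T$.

A pair consisting of $s\in\mathcal Y$ and a path from $s|_{c=1}$ to $s_1$ therefore determines a map out of $Q(q')*N$. It is $\mu(-,s)$ on $Q(q')$ and $(0,1,0)$ on $N$, and the path supplies the homotopy on the product. We obtain a map from the homotopy fibre of $\mathcal Y\to\mathcal Y_1$ over $s_1$ to the mapping space in question. The maps \eqref{eq:twomaps} come from the pairs $(s_0,\omega)$ and $(s_0,\omega')$, through the inclusion $C\subset X_{\langle1,1,b\rangle}$. These pairs lie in the same component provided that
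\begin{equation}\label{eq:surj}
\pi_1(\mathcal Y,s_0)\longrightarrow\pi_1(\mathcal Y_1,s_0)
\end{equation}
is surjective.

\emph{Step 3: surjectivity.} Over the circle $c=1$, the fibre of $Q(1,c,b)$ is $\wh S^2$ and the monodromy is a reflection. Thus $\pi_1(\mathcal Y_1,s_0)$ is the group of coinvariants of $-1$ acting on $\pi_2|\wh S^2|=\ZZ_2$, which is $\ZZ/2$. In turn, $\mathcal Y$ is the space of sections of a pointed fibration over the $c$-circle with fibre $\mathcal Y_1$. The image of \eqref{eq:surj} is the subgroup fixed by the monodromy of this fibration. Since $\ZZ/2$ has no nontrivial automorphism, \eqref{eq:surj} is surjective.
\end{proof}

\section{Obstructions for Arithmetic Spheres}\label{sec:obs}

\subsection{The Euler Class}

Let $p\colon X_q\to S$ be a sphere bundle of dimension $n\ge1$. For the split form, which has determinant $(-1)^m$, one has $R^np_*\ZZ_2=\ZZ_2(-m)$, and the orthogonal group acts on this sheaf through the determinant \cite[Exp.~XII, \S3]{SGA7}. By twisting, $R^np_*\ZZ_2$ is in general dual to the local system $M$ of \eqref{eq:M}. The Euler class $e(X_q)\in\HH^{n+1}(S,M)$ is the class of the extension
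\[
\ZZ_2\longrightarrow Rp_*\ZZ_2\longrightarrow M^\vee[-n].
\]
It commutes with base change and vanishes when $p$ has a section. In particular $p^*e(X_q)=0$. A section of $\wh X_q\to\wh S$ makes $p^*$ injective, by (P4), so it also forces $e(X_q)=0$. The reduction of $e(X_q)$ modulo $2$ is the class computed in \cite{ACS}.

The following proposition contains Theorem \ref{thm:B}(1). It is modelled on the classical expression of the Euler class of a real bundle of odd rank as a Bockstein.

\begin{proposition}\label{prop:euler}
Let $S$ be a scheme over a field $k$, and let $q=\langle a_0,\dots,a_n\rangle$ with $n\ge1$. Then
\[
e(X_q)=\beta([a_1]\cup\cdots\cup[a_n]).
\]
\end{proposition}

\begin{proof}
Let $A=\mu_2^{n+1}$ act on the standard sphere by changes of sign. The bundle $X_q$ is pulled back from the associated bundle on the stack $BA$ over $k$, so we may work there. The cohomology of this stack is that of the group $\Gamma_k\times A$. Let $h_0,\dots,h_n$ be the classes of the coordinate characters of $A$; they pull back to $[a_0],\dots,[a_n]$.

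The group $A$ acts on $M$ through the determinant. The group $\Gamma_k$ acts by $(\chi\epsilon)^m$, where $\epsilon$ is the quadratic character of $-1$. In particular some central element acts on $M$ by $-1$. Central elements act trivially on cohomology, so $\HH^*(\Gamma_k\times A,M)$ is killed by $2$. It follows that reduction modulo $2$ is injective on this group.

The reduction of the Euler class is $h_0\cdots h_n$, by \cite[Theorem 4.3.1 and Corollary 4.2.4]{ACS}. Since $\chi\epsilon\equiv1\pmod4$, the reduction of $\beta$ is the operation $\Sq^1+(h_0+\cdots+h_n)$. It sends $h_1\cdots h_n$ to
\[
\bigl((h_1+\cdots+h_n)+(h_0+\cdots+h_n)\bigr)h_1\cdots h_n=h_0\cdots h_n .\qedhere
\]
\end{proof}

\subsection{Vanishing Symbols}

We use the Milnor conjecture \cite{Vo,OVV} and the basic theory of Pfister forms \cite{EKM} in the following form. Let $I(K)$ be the fundamental ideal of the Witt ring. Sending the Pfister form $\bigotimes_{i=1}^r\langle1,-a_i\rangle$ to $[a_1]\cup\cdots\cup[a_r]$ defines an isomorphism
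\[
I^r(K)/I^{r+1}(K)\cong\HH^r(K,\FF).
\]
A Pfister form is isotropic if and only if it is hyperbolic, and this happens if and only if its symbol vanishes. We record a standard consequence.

\begin{lemma}\label{lem:pfister}
Let $r\ge2$ and $\alpha=[a_1]\cup\cdots\cup[a_{r-1}]$. Suppose that $\alpha\ne0$, that $a_r$ is not a square, and that $\alpha\cup[a_r]=0$. Then there is $(c,d)\in U(K)$ such that $c\in a_rK^{\times2}$ and $\alpha$ vanishes over the quadratic extension $K(\sqrt d)$.
\end{lemma}

\begin{proof}
The Pfister form $\pi=\langle1\rangle\perp\pi'$ of $\alpha$ is anisotropic, and $\pi\perp-a_r\pi$ is hyperbolic. Hence $\pi\cong a_r\pi$ represents $a_r$. Write $a_r=s^2-f$, where $-f$ is a value of $\pi'$. As $a_r$ is not a square, $f\ne0$, and $\pi$ contains $\langle1,-f\rangle$. So $f$ is not a square, and $\alpha$ vanishes over $K(\sqrt f)$.

The form $\langle f,a_r,-1\rangle$ is isotropic, so $fu^2+a_rv^2=1$ for some $u,v\in K$. Both $u$ and $v$ are nonzero, because neither $f$ nor $a_r$ is a square. Take $d=fu^2$ and $c=a_rv^2$.
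\end{proof}

\subsection{Construction of Homotopy Points}

\begin{proposition}\label{prop:main}
Let $K$ be any field of characteristic $\ne2$, let $b\in K^\times$, and let $q=\langle a_1,\dots,a_r\rangle$ with $r\ge1$ and $[a_1]\cup\cdots\cup[a_r]=0$. Then $Q(q)$ has a section $\sigma$ over $\wh K^+$ such that
\[
\gamma(\iota\sigma^\circ)\simeq\iota\sigma^\circ
\]
as sections of $Q(q\perp\langle b\rangle)$ over $\wh K^\circ$.
\end{proposition}

\begin{proof}
We use induction on $r$, for all fields at once. If $a_r$ is a square, take the section given by a rational point. This covers $r=1$. Put $q'=\langle a_1,\dots,a_{r-1}\rangle$. If the symbol of $q'$ vanishes, use the inductive hypothesis and the inclusion $X_{q'}\subset X_q$. Otherwise choose $(c,d)$ as in Lemma \ref{lem:pfister}. Rescaling a coordinate, we may assume that $q=q'\perp\langle c\rangle$.

\emph{Construction.} We have $Q(d)=\wh{K(\sqrt d)}$. By Lemma \ref{lem:bc}, the inductive hypothesis for $q'$ over $K(\sqrt d)$ gives a map
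\[
g\colon Q(d)\longrightarrow Q(q')
\]
over $\wh K^+$ such that the class of $\iota g^\circ$ is fixed by $\gamma$. The conic $X_{\langle d,c\rangle}$ has the point $P=(1,1)$, which is defined over $U$. By Proposition \ref{prop:join}, we get a section $\xi=\Phi_\omega^{-1}P$ of $Q(d)*Q(c)$ over $\wh U^+$. Pull it back to $\wh K^+$ and define
\[
\sigma=\Phi_\omega\,(g*1)\,\xi .
\]

\emph{Invariance.} From now on we work over $\wh K^\circ$. Put $\omega'=\gamma\omega$, $g'=\gamma g$ and $\xi'=\gamma\xi$. The section $\xi'$ is again pulled back from $\wh U^\circ$. By \eqref{eq:gamma} and Lemma \ref{lem:change},
\[
\gamma(\iota\sigma)\simeq\iota\Phi_{\omega'}(g'*1)\xi'\simeq\iota\Phi_\omega(g'*1)\xi' .
\]
Since $\iota g'\simeq\iota g$, naturality of $\Phi_\omega$ gives, after reordering the coordinates,
\[
\iota\Phi_\omega(g'*1)\simeq\Phi_\omega(\iota g'*1)\simeq\Phi_\omega(\iota g*1)\simeq\iota\Phi_\omega(g*1).
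\]
Thus $\gamma(\iota\sigma)\simeq\iota\Phi_\omega(g*1)\xi'$, and it remains to replace $\xi'$ by $\xi$.

Applying $\gamma$ to $\Phi_\omega\xi\simeq P$ gives $\Phi_{\omega'}\xi'\simeq P$. Lemma \ref{lem:change} for the identity map of $Q(d)$ now shows that
\begin{equation}\label{eq:xi}
\iota\Phi_\omega\xi'\simeq\iota\Phi_{\omega'}\xi'\simeq\iota P\simeq\iota\Phi_\omega\xi
\end{equation}
as sections of $Q(d,c,b)$. Using Proposition \ref{prop:join}, define
\begin{align*}
f&=\Phi_\omega(g*1)\Phi_\omega^{-1}\colon Q(d,c)\to Q(q),\\
\tilde f&=\Phi_\omega(f*1)\Phi_\omega^{-1}\colon Q(d,c,b)\to Q(q\perp\langle b\rangle).
\end{align*}
Then $\tilde f\iota\simeq\iota f$, because $\Phi_\omega$ restricts to $\iota$ at the first end of the join. Applying $\tilde f$ to \eqref{eq:xi} yields $\iota\Phi_\omega(g*1)\xi'\simeq\iota\sigma$, as required.
\end{proof}

\begin{theorem}\label{thm:complete}
Suppose that $\chi(\Gamma_K)$ is finite and $n\ge1$. Then $X$ has a homotopy point if and only if $e(X)=0$, if and only if $[a_0]\cup\cdots\cup[a_n]=0$.
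\end{theorem}

\begin{proof}
A homotopy point kills $e(X)$, which reduces to the symbol modulo $2$. If the symbol vanishes, Proposition \ref{prop:main} gives a map $\wh K^+\to\wh X$ over $\wh K$. As $K$ is an $R$-algebra, the projection $\wh K^+\to\wh K$ has a section. Compose the two and apply Proposition \ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
Apply Proposition \ref{prop:main} with $q=\langle a_1,\dots,a_n\rangle$ and $b=a_0$. The section $\iota\sigma$ satisfies the hypothesis of Lemma \ref{lem:descent}. So $\wh X\to\wh K$ has a section, and Proposition \ref{prop:two} applies.
\end{proof}

\begin{corollary}\label{cor:generic}
Over any field $K$ of characteristic $\ne2$, the symbol $[a_0]\cup\cdots\cup[a_n]$ vanishes if and only if the sphere
\[
a_0x_0^2+\cdots+a_nx_n^2+t\,x_{n+1}^2=1
\]
has a homotopy point over $K(t)$.
\end{corollary}

\begin{proof}
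One direction is Theorem \ref{thm:B}(2). Conversely, a homotopy point kills $[a_0]\cup\cdots\cup[a_n]\cup[t]$, and hence also its residue at $t=0$.
\end{proof}

\section{Fields with Infinite Cyclotomic Character}\label{sec:sharp}

In this section $\chi(\Gamma_k)$ is infinite and $n\ge2$. Then $m<n$, so $\chi^{m-n}$ has infinite image on every open subgroup of $\Gamma_k$. We let $X$ be the sphere of Theorem \ref{thm:C}.

\subsection{A Nonzero Euler Class}

Let $F=k((t_1))\cdots((t_r))$, a henselian valued field with residue field $k$ and value group $\ZZ^r$, and put $F^{\nr}=k^sF$. Recall that for a strictly henselian valued field with value group $V$ and residue characteristic $\ne2$, Kummer theory identifies $\HH^i(-,\ZZ/2^j(i))$ with $\bigwedge^i(V/2^j)$. After fixing a generator of $\ZZ_2(1)$ over $k^s$, we thus have an exterior algebra
\[
\HH^*(F^{\nr},\ZZ_2)=\Lambda:=\textstyle\bigwedge_{\ZZ_2}(\tau_1,\dots,\tau_r),
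\]
where $\tau_i$ is the Kummer class of $t_i$.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
The symbol vanishes because $[a_0]=\sum_i[-t_i]$ and $[-t_i]\cup[t_i]=0$. Suppose that $e(X)=0$. By Proposition \ref{prop:euler}, the class $[t_1]\cup\cdots\cup[t_n]$ lifts to coefficients in $M$. Take $r=n$. The image of the lift in
\[
\HH^n(F^{\nr},M)\cong M(-n)
\]
is $\Gamma_k$-invariant and nonzero modulo $2$. But $\Gamma_k$ acts on $M(-n)$ by $\chi^{m-n}$ times a character of order at most $2$, so there are no nonzero invariants.
\end{proof}

For the rest of the section we replace $k$ by $k(\sqrt{-1})$. Then $X$ is isomorphic to the sphere of $\langle t_1\cdots t_n,t_1,\dots,t_n\rangle$, and $M=\ZZ_2(m)$.

\subsection{Simultaneous Lifting of Cohomology Classes}

Demarche and Florence \cite{DeF} construct splitting families for general Galois cohomology classes. Modulo $2$, Pfister forms give such families directly, and we use them to prove the following lemma.

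\begin{lemma}\label{lem:lift}
Let $E/k$ be finitely generated and let $y\in\HH^n(E,M/2^j)$. Let $L_1,\dots,L_s$ be extensions of $E$ of infinite transcendence degree, each henselian for a nontrivial valuation. Suppose that we are given lifts $y^{(i)}\in\HH^n(L_i,M/2^{j+1})$ of $y$. Then there are a finitely generated extension $E'/E$, a lift $y'\in\HH^n(E',M/2^{j+1})$ of $y$, and $E$-embeddings $E'\to L_i$ taking $y'$ to $y^{(i)}$.
\end{lemma}

\begin{proof}
The obstruction to lifting $y$ is a class in $\HH^{n+1}(E,\FF)$. Represent it by a form $\psi\in I^{n+1}(E)$. Over each $L_i$ the form lies in $I^{n+2}$. Since $-1$ is a square, there is an $h\ge1$ such that, over every $L_i$, it is Witt equivalent to a sum of $h$ Pfister forms, each $(n+2)$-fold.

Let $\pi_1,\dots,\pi_h$ be the generic $(n+2)$-fold Pfister forms on the torus $\Gm^{h(n+2)}$ over $E$. The form $\psi\perp\pi_1\perp\cdots\perp\pi_h$ has trivial discriminant. So its scheme of Lagrangian subspaces has two components, each smooth over the torus with geometrically connected fibres. Let $Z$ be one of them. A split form has Lagrangians in both families, so $Z(L_i)\ne\emptyset$ for all $i$. Over $E(Z)$ the form $\psi$ lies in $I^{n+2}$, and hence $y$ has a lift $y''$ there.

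There are $E$-embeddings $E(Z)\to L_i$. To see this, choose an \'etale map to an affine space from a neighbourhood in $Z$ of an $L_i$-point. As $L_i$ is henselian, the image of the $L_i$-points contains a nonempty open set for the valuation topology. Such a set contains a point whose coordinates are algebraically independent over $E$. Any preimage of this point lies over the generic point of $Z$.

Under these embeddings, $y^{(i)}-y''$ is the image of a class in $\HH^n(L_i,\FF)$. Write each of these classes as a sum of $h'$ symbols, with $h'$ independent of $i$. Let $E'$ be obtained from $E(Z)$ by adjoining $nh'$ variables, and let $y'$ be $y''$ plus the image of the sum of the $h'$ symbols in these variables. Multiplying the entries of the symbols over $L_i$ by squares of new transcendentals makes them algebraically independent over $E(Z)$. Sending the variables to these entries gives the required embeddings.
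\end{proof}

\subsection{A Field with Few Lifts}

Now take $r=n+2$, and abbreviate $z_1=\tau_{n+1}$ and $z_2=\tau_{n+2}$. Put
\[
y_*=(\tau_1\tau_2+2z_1z_2)\,\tau_3\cdots\tau_n\in\Lambda^n=\HH^n(F^{\nr},M).
\]
Let $\Sigma$ be the finite set consisting of the pairs
\[
(\tau_1+z_1,\ \tau_2-2z_2),\qquad (z_1,\ \tau_2),\qquad (\tau_i,\ \tau_j)\quad(1\le i<j\le n,\ j\ge3).
\]
Each pair $(\lambda,\lambda')\in\Sigma$ is part of a basis of the lattice $\bigoplus\ZZ\tau_i$, and satisfies
\begin{equation}\label{eq:ystar}
y_*\lambda\lambda'=0 .
\end{equation}
For the first pair the two nonzero terms cancel. For the other pairs every term has a repeated factor.

\begin{proposition}\label{prop:field}
There are an extension $K$ of $k(t_1,\dots,t_n)$ and an embedding $\phi\colon K\to F^{\nr}$ over $k(t_1,\dots,t_n)$ such that:
\begin{enumerate}
\item[(a)] the class $[t_1]\cup\cdots\cup[t_n]$ lifts to $\HH^n(K,M)$;
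\item[(b)] every $y\in\HH^n(K,M)$ satisfies $\phi(y)\lambda\lambda'=0$ for all $(\lambda,\lambda')\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\rho=(\lambda,\lambda')\in\Sigma$, let $F_\rho$ be obtained from $F$ by adjoining compatible $2$-power roots of the two monomials in the $t_i$ with Kummer classes $\lambda$ and $\lambda'$. Its residue field is $k$. Put $F_\rho^{\nr}=k^sF_\rho$. Then
\[
\HH^*(F_\rho^{\nr},\ZZ_2)=\Lambda/(\lambda,\lambda'),
\]
so a class $y\in\Lambda$ dies in $F_\rho^{\nr}$ if and only if $y\lambda\lambda'=0$. Moreover $\HH^n(F_\rho^{\nr},M)\cong\ZZ_2(m-n)$ as a $\Gamma_k$-module. For every finite separable $k'/k$, it follows that
\begin{equation}\label{eq:zero}
\HH^n(k'F_\rho,M)\longrightarrow\HH^n(F_\rho^{\nr},M)\quad\text{is zero.}
\end{equation}
The fields $F^{\nr}$ and $k'F_\rho$ are algebraic over $F$. Hence they are henselian and have infinite transcendence degree over $k$.

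We construct finitely generated extensions $K_1\subset K_2\subset\cdots$ of $k$, compatible classes $y_j\in\HH^n(K_j,M/2^j)$, and finite separable extensions $k_j/k$. At stage $j$ we also have $k$-embeddings
\[
\phi\colon K_j\to F^{\nr},\qquad \phi_{i,\rho}\colon K_j\to k_iF_\rho\quad(i\le j,\ \rho\in\Sigma),
\]
extending those of the earlier stages, such that
\[
\phi(y_j)=y_*\bmod 2^j,\qquad \phi_{i,\rho}(y_j)=0,\qquad \phi_{i,\rho}|_{K_i}=\phi|_{K_i}.
\]
The last equality is one of maps to $F_\rho^{\nr}$.

Begin with $K_1=k(t_1,\dots,t_n)$, the class $y_1=[t_1]\cup\cdots\cup[t_n]$, and the inclusion $\phi$. Suppose that all the data of stage $j$ have been chosen except $k_j$ and the $\phi_{j,\rho}$. By \eqref{eq:ystar}, the class $\phi(y_j)$ dies in every $F_\rho^{\nr}$. It has finite coefficients, and $K_j$ is finitely generated. So we can choose $k_j$ such that $\phi(K_j)\subset k_jF$ and $y_j$ already dies in every $k_jF_\rho$. Put $\phi_{j,\rho}=\phi$ on $K_j$. Now apply Lemma \ref{lem:lift} to all the embeddings of stage $j$, prescribing the lift $y_*\bmod2^{j+1}$ for $\phi$ and the lift $0$ for each $\phi_{i,\rho}$. This gives $K_{j+1}$, $y_{j+1}$ and the extensions of the embeddings.

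Let $K=\bigcup K_j$. The compatible system $(y_j)$ comes from a class in $\HH^n(K,M)$, which proves (a).

For (b), let $y\in\HH^n(K,M)$ and $\rho\in\Sigma$. For each $j$, the class $y\bmod2^j$ is defined over some $K_i$. Hence $\phi(y)$ and $\phi_{i,\rho}(y)$ have the same image in $\HH^n(F_\rho^{\nr},M/2^j)$. This image is zero by \eqref{eq:zero}. As $j$ is arbitrary, $\phi(y)$ dies in $F_\rho^{\nr}$.
\end{proof}

\subsection{The Secondary Obstruction}

Let $p\colon\mathcal X\to\Gm^n$ be the sphere bundle of $\langle t_1\cdots t_n,t_1,\dots,t_n\rangle$ over $k$. Its generic fibre is $X$. We also write $\tau_1,\dots,\tau_n$ for the Kummer classes of the $t_i$ on $\mathcal X_{k^s}$, and for their reductions modulo $2$.

\begin{lemma}\label{lem:sq}
Every $\alpha\in\HH^n(\mathcal X_{k^s},\FF)$ satisfies $\Sq^2\alpha=w_2\alpha$, where
\[
w_2=\sum_{1\le i<j\le n}\tau_i\tau_j .
\]
\end{lemma}

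\begin{proof}
Over $k^s$, the completion of $\Gm^n$ is that of the real torus $T^n$. Let $L_i$ be the real line bundle on $T^n$ with $w_1(L_i)=\tau_i$, and put
\[
V=(L_1\otimes\cdots\otimes L_n)\oplus L_1\oplus\cdots\oplus L_n .
\]
Since $k^s$ is an $R$-algebra, Proposition \ref{prop:join} identifies $\wh{\mathcal X_{k^s}}$ with the join of the corresponding double covers. This join is $\wh{S(V)}$, because completion preserves pushouts and, as in Lemma \ref{lem:bc}, pullbacks of double covers. The Whitney formula and the relations $\tau_i^2=0$ give $w_2(V)=w_2$.

Let $\partial$ be the coboundary from the cohomology of $S(V)$ to that of the Thom space of $V$. Then $\partial\alpha$ is either zero or the Thom class, on which $\Sq^2$ acts as multiplication by $w_2$. Therefore $\partial(\Sq^2\alpha+w_2\alpha)=0$. So $\Sq^2\alpha+w_2\alpha$ comes from $\HH^{n+2}(T^n,\FF)$, which is zero.
\end{proof}

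\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Take $K$ and $\phi$ from Proposition \ref{prop:field}. By (a) and Proposition \ref{prop:euler}, $e(X_K)=0$.

Since $p^*e(\mathcal X)=0$, Proposition \ref{prop:euler} also shows that $p^*([t_1]\cup\cdots\cup[t_n])$ lifts to a class $\eta\in\HH^n(\mathcal X,M)$. Over $k^s$ we can write
\[
\eta=\tau_1\cdots\tau_n+2\eta',\qquad \eta'\in\HH^n(\mathcal X_{k^s},\ZZ_2).
\]
Suppose that $\wh{X_K}\to\wh K$ has a section $\sigma$, and put $y=\sigma^*\eta\in\HH^n(K,M)$. Base change $\sigma$ along $\phi$, using Lemma \ref{lem:bc}, and let $\alpha\in\Lambda^n$ be the pullback of $\eta'$ by the resulting section. Then
\[
\phi(y)=\tau_1\cdots\tau_n+2\alpha .
\]
The operation $\Sq^2$ vanishes on $\Lambda/2$, since this algebra is generated by classes of degree one and square zero. Lemma \ref{lem:sq} therefore gives
\begin{equation}\label{eq:w2}
w_2\alpha\equiv0\pmod2 .
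\end{equation}

We now apply (b). The pairs $(\tau_i,\tau_j)$ give $\alpha\tau_i\tau_j=0$ for $i<j$ and $3\le j\le n$. Subtracting the relations given by the first two pairs, we get
\[
(\tau_1\cdots\tau_n+2\alpha)(\tau_1\tau_2-2\tau_1z_2-2z_1z_2)=0 .
\]
Modulo $4$ this reads $2\alpha\tau_1\tau_2\equiv2\tau_1\cdots\tau_nz_1z_2$. Hence
\[
w_2\alpha\equiv\alpha\tau_1\tau_2\equiv\tau_1\cdots\tau_nz_1z_2\not\equiv0\pmod2,
\]
contradicting \eqref{eq:w2}. By Proposition \ref{prop:two}, $X_K$ has no homotopy point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Condition (i) passes to extensions of $k$, so it implies (ii) and (iii) by Theorem \ref{thm:complete}. If (i) fails, then Theorem \ref{thm:C}(1) contradicts (ii), and Theorem \ref{thm:C}(2) contradicts (iii).
\end{proof}

\end{document}
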